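\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\G}{\mathcal G}
\newcommand{\Cyl}{\mathcal C}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\begin{document}

\title{Optimal divergence of Teichm\"uller geodesics with uniquely ergodic vertical foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For every genus $g\geq2$ and every function $\phi\to\infty$ we construct a Teichm\"uller ray with uniquely ergodic vertical foliation whose distance from its starting point in moduli space is eventually at least $t-\phi(t)$. Along this ray $3g-4$ curves are short at all large times, and $3g-5$ of them shrink at essentially the maximal rate. The rate and both numbers are optimal. We also describe, up to a logarithmic error, all ways in which the logarithms of the lengths of short curves can vary along a ray without closed vertical leaves.
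\end{abstract}

\section{Introduction and Statement of theorems}
Throughout, $S$ is a closed oriented surface of genus $g\geq2$, and $\xi=3g-3$ is the number of curves in a pants decomposition. The \emph{Teichm\"uller space} of $S$ and its quotient, the \emph{moduli space} $\M_g$, carry the Teichm\"uller metric, given by half the logarithm of the least dilatation. A \emph{holomorphic quadratic differential} $q$ on a Riemann surface $X$ has flat coordinates $(x,y)$ away from its zeros. They define a \emph{vertical foliation} $F$ with transverse measure $|dx|$ and a \emph{horizontal foliation} $G$ with transverse measure $|dy|$. The coordinates $(e^tx,e^{-t}y)$, $t\geq0$, define surfaces $X_t$ that form a unit speed \emph{Teichm\"uller ray}. Every measured foliation is the vertical foliation of one ray from each $X$ \cite{HM}.

Let $d(t)\leq t$ be the distance from $X_0$ to $X_t$ in $\M_g$. The ray \emph{diverges} if $d(t)\to\infty$. To record how it diverges, let $\ell^{(k)}(t)$ be the hyperbolic length of the $k$th shortest simple closed geodesic on $X_t$, and put
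$$L_k(t)=\tfrac12\log^+\bigl(1/\ell^{(k)}(t)\bigr),\qquad 1\leq k\leq\xi,$$
where $\log^+=\max(\log,0)$. Minsky's product regions theorem \cite{Mi2} gives
\begin{equation}\label{eq:distance}
d(t)=L_1(t)+O(1).
\end{equation}

We call $F$ \emph{uniquely ergodic} if it is minimal and has only one invariant transverse measure up to scale. Masur \cite{Ma} proved that a ray diverges whenever $F$ is minimal but not uniquely ergodic. Cheung and Masur \cite{CM} showed that the converse fails, by constructing a divergent ray with uniquely ergodic $F$.

Much of the later work concerns slow divergence. Cheung and Eskin \cite{CE} and Trevi\~no \cite{Tr} showed that sufficiently slow divergence forces unique ergodicity. Arbitrarily slow divergence was found by Cheung \cite{Ch} on torus covers, and by Wei \cite{We} on almost every surface in $\mathcal H(1,1)$. For fast divergence, the closest result we know is due to Hamenst\"adt \cite[Section 6]{Ha}, who gives uniquely ergodic examples with linear escape and remarks that excursions into the cusp can be prescribed. On the other side, Farb and Masur \cite{FM} showed that $t-d(t)$ is bounded exactly when $F$ has a closed regular leaf. We show that this is the only limit that unique ergodicity puts on the speed.

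\begin{theorem}\label{th:main}
Let $g\geq2$ and let $\phi(t)\to\infty$ as $t\to\infty$. There is a uniquely ergodic foliation $F$ such that every ray with vertical foliation $F$ satisfies
\begin{enumerate}
\item[(i)] $d(t)\geq t-\phi(t)$ for all large $t$;
\item[(ii)] $L_{3g-5}(t)\geq t-\phi(t)$ for all large $t$;
\item[(iii)] $L_{3g-4}(t)\to\infty$.
\end{enumerate}
The rate and the two indices are optimal. Every ray with uniquely ergodic vertical foliation satisfies
\begin{enumerate}
\item[(i$'$)] $t-d(t)\to\infty$;
\item[(ii$'$)] $\liminf_{t\to\infty}L_{3g-4}(t)/t\leq1/3$;
\item[(iii$'$)] $L_{3g-3}(t)=0$ for arbitrarily large $t$.
\end{enumerate}
\end{theorem}

Statement (i$'$) follows from \cite{FM} and (iii$'$) is elementary. Statement (ii$'$) is a partial converse to Masur's criterion: pinching $3g-4$ curves fast enough rules out unique ergodicity.

The construction can also prescribe the functions $L_k$. A \emph{system} is a list $Z_1,\dots,Z_\xi$ of unbounded closed subsets of $[0,\infty)$. Let $\Lambda_1(t)\geq\dots\geq\Lambda_\xi(t)$ be the numbers $\dist(t,Z_j)$ in decreasing order. A ray \emph{follows} the system if
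$$L_k(t)=\Lambda_k(t)+O(\log t)\qquad(1\leq k\leq\xi,\ t\geq2).$$
The \emph{graph} of the system has vertices $1,\dots,\xi$, with $j$ joined to $k$ when $Z_j\cap Z_k$ is unbounded.

\begin{theorem}\label{th:systems}
Every ray without closed vertical leaves follows a system, and every system is followed by such a ray. If the graph of the system is connected, the vertical foliation can be chosen uniquely ergodic. In particular this is possible when $Z_\xi=[0,\infty)$ and the other $3g-4$ sets are arbitrary.
\end{theorem}

Define the lower and upper speeds of a ray by $\alpha=\liminf d(t)/t$ and $\beta=\limsup d(t)/t$. With $\artanh1=\infty$, let
$$\Omega_m=\{(\alpha,\beta):\ 0\leq\alpha\leq\beta\leq1,\quad m\artanh\alpha\leq(m-1)\artanh\beta\}.$$

\begin{theorem}\label{th:speeds}
The pairs $(\alpha,\beta)$ attained by rays without closed vertical leaves are exactly those in $\Omega_{3g-3}$. Every pair in $\Omega_{3g-4}$ is attained with a uniquely ergodic vertical foliation, and when $\alpha>1/3$ no other pair is.
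\end{theorem}

\begin{example}
In genus two, a pair with $\alpha>1/3$ is attained with a uniquely ergodic foliation if and only if $2\alpha/(1+\alpha^2)\leq\beta\leq1$. In any genus, if $d(t)/t$ converges then its limit is $0$ or $1$.
\end{example}

We do not decide which pairs in $\Omega_{3g-3}\setminus\Omega_{3g-4}$ with $\alpha\leq1/3$ are attained by uniquely ergodic foliations, and we do not claim that the constant $1/3$ in (ii$'$) is sharp.

Our foliations are limits of pants decompositions, each obtained from the previous one by a bounded change followed by large Dehn twists. Such sequences were used by Gabai \cite{Ga}, by Leininger, Lenzhen and Rafi \cite{LLR}, and by Brock, Leininger, Modami and Rafi \cite{BLMR} to produce foliations that are not uniquely ergodic. The link between twisting and short curves comes from work of Minsky \cite{Mi1} and Rafi \cite{Ra}. Letting each twist dwarf all earlier ones is the idea behind Khintchine's singular vectors \cite{Kh}. Theorems~\ref{th:systems} and~\ref{th:speeds} are modeled on results in Diophantine approximation of Roy \cite{Ro} and of Marnat and Moshchevitin \cite{MM}.

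We first relate short curves to flat cylinders and bound the area that the cylinders of a pants decomposition leave uncovered. We then set up the twisting construction and compute when each curve is short. To obtain unique ergodicity we sometimes replace two neighboring curves at nearby times. This mixes their measures while the other $3g-5$ curves stay very short. As in \cite{CM}, the conclusion comes from the contraction of a product of nonnegative matrices. The obstruction (ii$'$) comes from a convergent sequence of almost invariant sets, as in the criterion of Masur and Smillie \cite{MS}.

\section{Flat cylinders and short curves}
A \emph{curve} is an isotopy class of essential simple closed curves. Weighted curves are dense in the space $\MF$ of measured foliations, on which the intersection number $i$ is continuous \cite{FLP}. Intersection numbers with a finite set of curves are summed over the set. The letter $K$ denotes constants that depend only on $g$. Constants in $O(\cdot)$ and $\asymp$ may also depend on the ray.

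Fix $q$, with foliations $F$ and $G$, so that $\area(q)=i(F,G)$. For $\eta\in\MF$ put $h(\eta)=i(\eta,F)$ and $v(\eta)=i(\eta,G)$. A \emph{cylinder} is a maximal open annulus swept out by parallel closed flat geodesics. Let $A(\gamma)$ be the area of the cylinder with core curve $\gamma$ and $\Mod_t(\gamma)$ its modulus on $X_t$. Both are $0$ if there is no such cylinder. If there is one, then
\begin{equation}\label{eq:modulus}
\Mod_t(\gamma)=\frac{A}{e^{2t}h^2+e^{-2t}v^2}=\frac1{e^{2(t-b)}+e^{2(a-t)}},
\end{equation}
where $a$ and $b$ are defined by
$$v=\sqrt A\,e^{a},\qquad h=\sqrt A\,e^{-b}.$$
We call $[a,b]$ the \emph{lifetime} of the cylinder. It is empty if $a>b$, and $b=\infty$ exactly when the cylinder consists of closed vertical leaves.

During the lifetime the modulus is at least $1/2$, so the circumference is bounded. Hence only finitely many lifetimes meet a given bounded interval. Two annuli with crossing cores have moduli whose product is at most $1$, and distinct cylinders whose cores do not cross are disjoint. Therefore
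\begin{equation}\label{eq:disjoint}
\text{two cylinders are disjoint if their lifetimes overlap in length}>1.
\end{equation}

Let $\ell_t(\gamma)$ be the hyperbolic length of $\gamma$ on $X_t$. By the collar lemma, curves of length less than $1$ are disjoint, and a curve that crosses a curve of bounded length has length bounded below. Wolpert's inequality \cite{Wo} says that $\ell_s(\gamma)\leq e^{2|t-s|}\ell_t(\gamma)$. The Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
\ell_t(\gamma)\Mod_t(\gamma)\leq\pi.
\end{equation}
For the other direction we use Minsky's estimates for flat and expanding annuli (\cite[Theorems 4.5 and 4.6]{Mi1}, see also \cite[Section 5]{CRS}). They give, for a differential of unit area,
$$1/\ell_t(\gamma)\leq K\bigl(1+\Mod_t(\gamma)+\log^+(1/|\gamma|_t)\bigr),$$
where $|\gamma|_t$ is the flat length on $X_t$. Since $|\gamma|_t\geq e^{-t}|\gamma|_0$, it follows that
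\begin{equation}\label{eq:minsky}
1/\ell_t(\gamma)=O(\Mod_t(\gamma)+t)\qquad(t\geq2),
\end{equation}
uniformly in $\gamma$.

Define the \emph{depth} of $t$ in a lifetime $[a,b]$ to be $\max(0,\min(t-a,b-t))$, and let $\tau_k(t)$ be the $k$th largest depth over all cylinders. Applying (\ref{eq:modulus}), (\ref{eq:schwarz}) and (\ref{eq:minsky}) to each curve gives
\begin{equation}\label{eq:depth}
L_k(t)=\tau_k(t)+O(\log t).
\end{equation}

We also need to control the areas of cylinders.

\begin{proposition}\label{prop:area}
\begin{enumerate}
\item[(a)] For every curve $\gamma$ and every $\eta\in\MF$,
$$A(\gamma)\,i(\gamma,\eta)\leq h(\gamma)v(\eta)+v(\gamma)h(\eta).$$
\item[(b)] For every pants decomposition $P$,
$$0\leq\area(q)-\sum_{\gamma\in P}A(\gamma)\leq K\,h(P)v(P).$$
\item[(c)] Suppose that every curve of $P$ has a cylinder, and cut $S$ along a core geodesic of each. In each resulting pair of pants $W$, the area outside the cylinders is at most $K\,h(\partial W)v(\partial W)$.
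\end{enumerate}
\end{proposition}

\begin{proof}
(a) By continuity we may take $\eta$ to be a curve. Its flat geodesic has horizontal variation $h(\eta)$ and vertical variation $v(\eta)$, and crosses the cylinder at least $i(\gamma,\eta)$ times. If a crossing segment has holonomy $(x,y)$, then $A(\gamma)$ is the absolute value of its cross product with the holonomy of $\gamma$. So $A(\gamma)\leq h(\gamma)|y|+v(\gamma)|x|$. Now sum over the crossings.

(b) The cylinders of $P$ are disjoint. Let $B$ be the area outside them, which does not depend on $t$. Since $\inf_{t\in\R}|P|_t\leq2\sqrt{h(P)v(P)}$, it suffices to show that $B\leq K|P|^2$ on every flat surface, where $|P|$ is the total flat length. Assume $B>0$.

Vorobets \cite[Theorem 1.3]{Vo} proved that a translation surface of area $B'$ whose cone angles sum to $2\pi m$ has a cylinder of area at least $B'/m$ and circumference at most $2^{2^{4m}}\sqrt{B'}$. A cylinder in the orientation double cover projects to a cylinder of the same height. So every quadratic differential in genus $g$ of area at least $B$ has a cylinder of height at least $c\sqrt B$, with $c=c(g)>0$.

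Compress each cylinder of $P$, keeping its circumference, until its height is less than $c\sqrt B$. No length increases, and the new surface has area at least $B$. It therefore has a cylinder of height at least $c\sqrt B$. The core of this cylinder is not in $P$, so some curve of $P$ crosses it. Hence $|P|\geq c\sqrt B$.

(c) Glue two copies of $W$ along corresponding boundary geodesics by maps of the form $z\mapsto\pm z+c$. This gives a quadratic differential in genus two. The cylinders of the three gluing curves are the doubles of the half-cylinders in $W$. Apply (b) to these three curves.
\end{proof}

\section{Moves on pants decompositions}
Let $P=(\gamma_1,\dots,\gamma_\xi)$ be an ordered pants decomposition. Two distinct indices are \emph{adjacent} if their curves lie on the boundary of a common pair of pants. The adjacency graph is connected. Cutting along all curves but $\gamma_j$ leaves $\gamma_j$ in a one-holed torus or four-holed sphere $Y_j$, which is filled by any two distinct nonperipheral curves. A \emph{single move} at $j$ replaces $\gamma_j$ by another nonperipheral curve $\delta_j$ of $Y_j$. We use two kinds.

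In a \emph{neutral move}, $\delta_j$ is the image of $\gamma_j$ under a Dehn twist supported in $Y_j$. This does not change adjacency.

A \emph{shortcut} applies when $k$ and $l$ are adjacent to $j$ but not to each other. Then $Y_j$ is a four-holed sphere, and we choose $\delta_j$ to bound a pair of pants with $\gamma_k$ and $\gamma_l$. Suppose that $j_0,j_1,\dots,j_m$ is a shortest path in the adjacency graph, with $m\geq2$. The shortcut at $j_1$ that joins $j_0$ to $j_2$ changes only the two pairs of pants along $\gamma_{j_1}$, and these do not touch $\gamma_{j_3},\dots,\gamma_{j_m}$. So it decreases the distance from $j_0$ to $j_m$.

If $j$ and $k$ are adjacent, a \emph{double move} at $(j,k)$ is a neutral move at $j$ followed by a neutral move at $k$. It satisfies
\begin{equation}\label{eq:triangular}
i(\delta_j,\gamma_k)=0,\qquad i(\delta_k,\gamma_j)>0.
\end{equation}
Indeed, $\delta_k$ crosses the boundary curve $\gamma_k$ of $Y_j$ and misses $\delta_j$, while $\gamma_j$ and $\delta_j$ fill $Y_j$.

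There are finitely many ordered pants decompositions up to the mapping class group. Choose a \emph{model} for each. For each model, choose one move of each of the kinds above for each possible choice of indices. For each chosen move, choose a mapping class $\psi$ that carries a model to the result of the move. Finally fix a finite set $\Gamma$ of curves that fills $S$. Let $\Delta$ be the finite set consisting of $\Gamma$, the sets $\psi(\Gamma)$, the curves of the models and the curves produced by the chosen moves. Compactness of the projectivization of $\MF$ gives
\begin{equation}\label{eq:finite}
i(\Delta,\eta)\leq K\,i(\Gamma,\eta)\quad(\eta\in\MF),\qquad i(\Delta,\Delta)\leq K.
\end{equation}

\subsection{Moves with twists}
We define inductively mapping classes $f_n$, pants decompositions $P_n=(\gamma_{n,1},\dots,\gamma_{n,\xi})$ and weights $w_{n,j}>0$, so that $P_n$ is the image of a model under $f_n$. Write $\Gamma_n=f_n(\Gamma)$ and $\Delta_n=f_n(\Delta)$. These sets also satisfy (\ref{eq:finite}). We start with a model $P_0$, with $f_0$ the identity and $w_{0,j}=1$.

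In step $n\geq1$ abbreviate $\gamma_j=\gamma_{n-1,j}$. Apply to $P_{n-1}$ one of the chosen moves, transported by $f_{n-1}$. Let $J_n$ be its set of one or two indices, and let $\delta_j$, $j\in J_n$, be the new curves. Choose a time $t_n$.
\begin{itemize}
\item For a single move at $j$, put $t_n'=t_n$ and $D_j=e^{t_n}$. We say that $j$ is \emph{moved at time} $t_n$.
\item For a double move at $(j,k)$, choose also a \emph{parameter} $p_n\in(0,1/2]$, and put
$$t_n'=t_n+\log\frac1{p_n},\qquad D_j=e^{t_n},\qquad D_k=(1-p_n)\frac{i(\delta_k,\gamma_j)}{i(\delta_k,\gamma_k)}\,e^{t_n'}.$$
We say that $j$ is moved at time $t_n$ and $k$ at time $t_n'$.
\end{itemize}
With $T_\gamma$ the Dehn twist about $\gamma$ and $\psi$ the mapping class chosen for the move, set
$$N_j=\lceil D_j/w_{n-1,j}\rceil,\qquad T_n=\prod_{j\in J_n}T_{\gamma_j}^{N_j},\qquad f_n=T_nf_{n-1}\psi.$$
Curves and weights with index outside $J_n$ do not change. For $l\in J_n$ set
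$$\gamma_{n,l}=T_n\delta_l,\qquad w_{n,l}=\sum_{j\in J_n}i(\delta_l,\gamma_j)D_j.$$
If $l$ is moved at time $s$, then $D_l$ and $w_{n,l}$ lie between $e^s/K$ and $Ke^s$. Note that $P_{n-1}$, $T_n^{-1}P_n$ and $T_n^{-1}\Gamma_n$ are all contained in $\Delta_{n-1}$.

Let $Q_n$ be the stochastic $\xi\times\xi$ matrix with entries
$$Q_n(l,j)=i(\delta_l,\gamma_j)D_j/w_{n,l}\qquad(l,j\in J_n),$$
and with the entries of the identity matrix elsewhere. For a single move $Q_n$ is the identity. For a double move, (\ref{eq:triangular}) shows that its block in the rows and columns $j,k$ is
\begin{equation}\label{eq:block}
\begin{bmatrix}1&0\\p_n&1-p_n\end{bmatrix}.
\end{equation}

Put $t_0'=0$ and $\epsilon_n=e^{t_{n-1}'-t_n}$. The sequence of steps is \emph{admissible} if
\begin{enumerate}
\item[(A1)] every index is moved infinitely often;
\item[(A2)] $\sum\epsilon_n\leq\epsilon_*$, where $\epsilon_*=\epsilon_*(g)<1$ is fixed below;
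\item[(A3)] there are probability row vectors $\pi_n$, with all entries at least $1/(2\xi)$, such that $\pi_{n-1}=\pi_nQ_n$.
\end{enumerate}

Assume this from now on. For $\eta\in\MF$ define a column vector $u_n(\eta)$ and a number $z_n(\eta)$ by
$$u_{n,j}(\eta)=i(\gamma_{n,j},\eta)/w_{n,j},\qquad z_n(\eta)=e^{-t_n'}\,i(\Gamma_n,\eta).$$
We use the following inequality \cite[Lemma 4.2]{Iv}. If $T=\prod T_{\gamma_j}^{N_j}$ is a product of twists about disjoint curves, with exponents of any sign, and $\delta$ is a curve, then
\begin{equation}\label{eq:ivanov}
\Bigl|i(T\delta,\eta)-\sum_j|N_j|\,i(\delta,\gamma_j)i(\gamma_j,\eta)\Bigr|\leq i(\delta,\eta)+2\sum_j i(\delta,\gamma_j)i(\gamma_j,\eta).
\end{equation}
Together with (\ref{eq:finite}) it gives, for $\delta\in\Delta_{n-1}$,
\begin{equation}\label{eq:step}
\Bigl|i(T_n\delta,\eta)-\sum_{j\in J_n}i(\delta,\gamma_j)D_j\,u_{n-1,j}(\eta)\Bigr|\leq Ke^{t_{n-1}'}z_{n-1}(\eta).
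\end{equation}
Apply this to the curves $\delta_l$ and to the curves of $T_n^{-1}\Gamma_n$. In the maximum norm, and for some $K_0=K_0(g)\geq1$, we get
$$\|u_n-Q_nu_{n-1}\|\leq K_0\epsilon_nz_{n-1},\qquad z_n\leq K_0\bigl(\|u_{n-1}\|+\epsilon_nz_{n-1}\bigr).$$
So $M_n=\max(\|u_n\|,z_n/K_0)$ satisfies $M_n\leq(1+K_0^2\epsilon_n)M_{n-1}$. We require $K_0^2\epsilon_*\leq1/2$. Then for all $m\geq n$ and all $\eta$,
\begin{equation}\label{eq:product}
M_m\leq2M_n,\qquad\|u_m-Q_m\cdots Q_{n+1}u_n\|\leq2K_0^2M_n\sum_{l>n}\epsilon_l.
\end{equation}
Take $n=0$ here and sum over $\eta\in\Gamma$. The entries of $\sum_{\eta}u_0(\eta)$ are at least $1$, and $\sum_\eta M_0(\eta)\leq K$. We may therefore fix $\epsilon_*$ so small that
\begin{equation}\label{eq:lower}
i(\gamma_{m,j},\Gamma)\geq w_{m,j}/2\qquad\text{for all }m,j.
\end{equation}

The weighted multicurve $F_n=\sum_j\pi_{n,j}\gamma_{n,j}/w_{n,j}$ has $i(F_n,\eta)=\pi_nu_n(\eta)$. By (A3) and (\ref{eq:product}) these numbers form a Cauchy sequence. Hence $F_n$ converges to some $F\in\MF\cup\{0\}$, and uniformly in $\eta$,
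\begin{equation}\label{eq:limit}
i(F,\eta)\leq2M_n(\eta),\qquad i(F,\eta)=\pi_nu_n(\eta)+o(1)M_n(\eta).
\end{equation}

\begin{proposition}\label{prop:ray}
For an admissible sequence, let $Z_j$ be the set of times at which $j$ is moved. The limit $F$ has positive intersection with every curve. Every ray with vertical foliation $F$ satisfies
$$L_k(t)=\Lambda_k(t)+O(1)\qquad(1\leq k\leq\xi).$$
Moreover, for each $F'\in\MF$ with $i(F,F')=0$ we have $i(P_n,F')=O(e^{-t_{n+1}})$.
\end{proposition}

\begin{proof}
Let $n$ be large, $j\in J_n$ and $\gamma=\gamma_{n-1,j}$. This curve is created and removed at consecutive times $s<s'$ of $Z_j$. Thus $w_{n-1,j}\asymp e^s$, and the number $D_j$ of step $n$ satisfies $D_j\asymp e^{s'}$. We estimate $h(\gamma)$, $v(\gamma)$ and $A(\gamma)$ in turn.

Since $T_n$ fixes $\gamma$, we have $u_{n,l}(\gamma)=Q_n(l,j)/D_j$ for all $l$, and $z_n(\gamma)\leq Ke^{-t_n'}$. So $M_n(\gamma)=O(1/D_j)$, and (\ref{eq:limit}) and (A3) give
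\begin{equation}\label{eq:h}
h(\gamma)=i(F,\gamma)=\frac{\pi_{n-1,j}+o(1)}{D_j}\asymp e^{-s'}.
\end{equation}
In particular $F\neq0$. Fix a differential $q$ with vertical foliation $F$ and horizontal foliation $G$.

By (\ref{eq:product}), $v(\gamma)\leq2M_0(G)w_{n-1,j}$. Since $F$ and $G$ together fill $S$, we have $i(\gamma,\Gamma)=O(h(\gamma)+v(\gamma))$. With (\ref{eq:lower}) and (\ref{eq:h}) this gives
\begin{equation}\label{eq:v}
v(\gamma)\asymp e^s,\qquad u_{n-1,j}(G)\asymp1.
\end{equation}
It follows that $h(P_n)=O(e^{-t_{n+1}})$ and $v(P_n)=O(e^{t_n'})$.

Let $\delta\in\Delta_{n-1}$ be the curve given by the neutral move at $j$. It crosses $\gamma$ and no other curve of $P_{n-1}$. Put $\eta=T_n\delta$, so that $i(\eta,\gamma)=i(\delta,\gamma)$. By (\ref{eq:step}),
$$v(\eta)=i(\delta,\gamma)D_j\,u_{n-1,j}(G)+O(e^{t_{n-1}'}).$$
The curve $\eta$ has bounded intersection with $P_n$ and $\Gamma_n$, and it misses $\gamma_{n,l}$ for $l\notin J_n$. Hence $h(\eta)\leq2M_n(\eta)=O(e^{-t_n})$. Proposition~\ref{prop:area}(a) now gives
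$$A(\gamma)\leq\pi_{n-1,j}\,u_{n-1,j}(G)+o(1).$$
Neither factor on the right changes in a step that does not move $j$. So by (A1), for every index $j$,
\begin{equation}\label{eq:areas}
A(\gamma_{n,j})\leq\pi_{n,j}\,u_{n,j}(G)+o(1)\qquad(n\to\infty).
\end{equation}
Sum over $j$. The right side tends to $i(F,G)=\area(q)$ by (\ref{eq:limit}). The left side has the same limit by Proposition~\ref{prop:area}(b), because $h(P_n)v(P_n)=O(\epsilon_{n+1})$. So each inequality (\ref{eq:areas}) is an equality up to $o(1)$. By (A3) and (\ref{eq:v}) we conclude that $A(\gamma)\asymp1$.

Thus $\gamma$ has a cylinder, with $a=s+O(1)$ and $b=s'+O(1)$. By (\ref{eq:modulus}) and (\ref{eq:schwarz}),
\begin{equation}\label{eq:short}
\ell_t(\gamma)=O\bigl(e^{-2\dist(t,Z_j)}\bigr)\qquad(s\leq t\leq s').
\end{equation}
The curve $\gamma$ crosses its predecessor and its successor of index $j$. By (\ref{eq:short}) these have bounded length at times $s$ and $s'$ respectively. So $\ell_s(\gamma)$ and $\ell_{s'}(\gamma)$ are bounded below, and Wolpert's inequality shows that the two sides of (\ref{eq:short}) are comparable.

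For each large $t$, the $\xi$ curves with $s\leq t<s'$ form a pants decomposition. It is $P_n$ if $t_n'\leq t<t_{n+1}$. If $t_n\leq t<t_n'$, it is the image under $T_n$ of the decomposition halfway through the double move. Its curves have bounded length on $X_t$, so all other curves have length bounded below. This proves that $L_k=\Lambda_k+O(1)$.

If $i(F,F')=0$, then Proposition~\ref{prop:area}(a) gives $A(\gamma)i(\gamma,F')\leq h(\gamma)v(F')$. Hence $i(P_n,F')=O(e^{-t_{n+1}})$. If $F'$ were a curve, it would therefore belong to $P_n$ for all large $n$. This is impossible, since each curve of $P_n$ is crossed by its successor.
\end{proof}

\section{Sequences with uniquely ergodic limit}
An \emph{exchange} on $(j,k)$ with parameter $p\in(0,1/3]$ is a double move at $(j,k)$ with parameter $p$, followed by a double move at $(k,j)$ with parameter $p'=p/(1-p)$. By (\ref{eq:block}), the product of their matrices has the block
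$$\begin{bmatrix}1-p'&p'\\0&1\end{bmatrix}\begin{bmatrix}1&0\\p&1-p\end{bmatrix}=\begin{bmatrix}1-p&p\\p&1-p\end{bmatrix}.$$
Fix a connected graph $\G$ on $\{1,\dots,\xi\}$ and an ordering of its edges. A \emph{round of order} $\nu\geq1$ goes through the edges and performs on each of them $\nu$ exchanges, with the parameter $p$ defined by $(1-2p)^\nu=1/3$. Single moves may be inserted between any two double moves, since their matrices are the identity.

Each edge contributes the block with rows $(2/3,1/3)$ and $(1/3,2/3)$. So the product of the $Q_n$ over a round is a doubly stochastic matrix $E$ that does not depend on $\nu$. Its entries are positive on the diagonal and on the edges of $\G$. Hence some power of $E$ is positive, and $E^m$ converges to the matrix with all entries $1/\xi$.

\begin{proposition}\label{prop:ue}
Suppose that a sequence of steps satisfies (A1) and (A2), and that its double moves form an infinite succession of rounds. Then the sequence is admissible and its limit $F$ is uniquely ergodic.
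\end{proposition}

For the proof we need to know that a foliation which barely crosses a pants decomposition is close to a weighted sum of its curves. This is a standard consequence of Dehn--Thurston coordinates.

\begin{proposition}\label{prop:dehn}
For every $n$ and every $F'\in\MF$ there are $c_1,\dots,c_\xi\geq0$ such that, for all $\eta\in\MF$,
$$\Bigl|i(F',\eta)-\sum_jc_j\,i(\gamma_{n,j},\eta)\Bigr|\leq K\,i(P_n,F')\,i(\Gamma_n,\eta).$$
\end{proposition}

\begin{proof}
After applying $f_n^{-1}$ we may assume that $P_n$ is a model $P=(\gamma_j)$ and that $\Gamma_n=\Gamma$. First let $F'$ be a curve. The case $F'\in P$ is trivial. Otherwise write $F'=T\delta$, with $T=\prod T_{\gamma_j}^{N_j}$, where the $j$th Dehn--Thurston twist coordinate of $\delta$ lies between $0$ and $i(\delta,\gamma_j)=i(F',\gamma_j)$; see \cite{PH}. Then $\delta$ has length at most $K\,i(P,F')$ in a fixed hyperbolic metric, so $i(\delta,\eta)\leq K\,i(P,F')\,i(\Gamma,\eta)$. Now (\ref{eq:ivanov}) gives the claim with $c_j=|N_j|\,i(\delta,\gamma_j)$.

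In general, approximate $F'$ by weighted curves. Taking $\eta\in\Gamma$ shows that their coefficients $c_j$ stay bounded, so we can pass to a limit along a subsequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ue}]
Let $\pi_n=(1/\xi,\dots,1/\xi)$, except between the two halves of an exchange. There let $\pi_n$ be this vector times the matrix of the second half. Since $p'\leq1/2$, condition (A3) holds.

Fix a curve $\eta$, and let step $n$ be the last of a round. The differences between the entries of $Q_m\cdots Q_{n+1}u_n(\eta)$ tend to $0$ as $m\to\infty$. Since $n$ can be arbitrarily large, (\ref{eq:product}) shows that the same is true for $u_m(\eta)$. By (\ref{eq:limit}) and Proposition~\ref{prop:ray},
\begin{equation}\label{eq:consensus}
u_{n,j}(\eta)\to i(F,\eta)>0\qquad\text{for every }j.
\end{equation}

Suppose $i(F,F')=0$, and let $c_{n,j}$ be the coefficients given by Proposition~\ref{prop:dehn}. We have $i(P_n,F')=O(e^{-t_{n+1}})$ by Proposition~\ref{prop:ray}, and $i(\Gamma_n,\eta)\leq2K_0M_0(\eta)e^{t_n'}$ by (\ref{eq:product}). The product tends to $0$, so
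$$i(F',\eta)=\sum_jc_{n,j}w_{n,j}\,u_{n,j}(\eta)+o(1).$$
By (\ref{eq:consensus}), the sums $\sum_jc_{n,j}w_{n,j}$ converge to $i(F',\eta)/i(F,\eta)$. They do not depend on $\eta$, so $F'$ is a multiple of $F$.

The foliation $F$ is minimal because it has positive intersection with every curve. Any invariant transverse measure on it defines an $F'$ with $i(F,F')=0$. Hence $F$ is uniquely ergodic.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
Let $\G$ be the adjacency graph of $P_0$. We use only double moves, so adjacency never changes. Perform rounds of orders $1,2,3,\dots$ in succession. Then (A1) holds and $p_n\to0$. Choose $t_n$ inductively so large that
$$t_n\geq2t_{n-1}'+n+\log(1/\epsilon_*),\qquad\phi(t)\geq t_{n-1}'+n\quad\text{for }t\geq t_n/2.$$
Then (A2) holds, and the limit $F$ is uniquely ergodic by Proposition~\ref{prop:ue}.

Let $t_n/2\leq t\leq t_{n+1}/2$. For each of the $\xi-2$ indices $j\notin J_n$, the set $Z_j$ misses $(t_{n-1}',t_{n+1})$. Hence
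$$\dist(t,Z_j)\geq t-t_{n-1}'\geq t-\phi(t)+n.$$
Proposition~\ref{prop:ray} gives $L_{\xi-2}(t)\geq t-\phi(t)+n-O(1)$. This proves (ii), and (i) follows from (\ref{eq:distance}) since $\xi-2\geq1$. The sets $Z_j$ are disjoint, and the gaps in their union $t_1<t_1'<t_2<t_2'<\cdots$ tend to infinity. So $\Lambda_{\xi-1}(t)\to\infty$, which proves (iii).

We turn to optimality. A uniquely ergodic foliation has no closed leaves, so every lifetime has $b<\infty$.

The function $t-d(t)$ is nondecreasing. Suppose it is bounded. By (\ref{eq:distance}) and (\ref{eq:minsky}), for each large $t$ some cylinder has $\Mod_t\geq ce^{2t}$, with $c>0$ fixed. By (\ref{eq:modulus}) it has $a\leq O(1)$ and $b\geq2t-O(1)$. These lifetimes have a common point, so there are finitely many of them, and one has $b=\infty$. This contradiction proves (i$'$).

Suppose that $L_\xi(t)>0$ for all large $t$. The curves of length less than $1$ then form a pants decomposition $P$, which by continuity does not depend on $t$. Their collars have moduli bounded below, so $e^th(P)\leq|P|_t$ is bounded and $h(P)=0$. By Proposition~\ref{prop:area}(b) there is a vertical cylinder. This contradiction proves (iii$'$).

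For (ii$'$) we prove a more general statement, which we will use again.

\begin{proposition}\label{prop:obstruction}
Let $\kappa>1$ and $\rho>2$, and let $q$ have no closed vertical leaves. Suppose that for every large $y$ the interval $[y,\kappa y]$ lies in the lifetimes of at least $\xi-1$ cylinders with $b\geq\rho a$. Then, up to null sets, $S$ is a disjoint union of $\xi$ sets of positive area that are invariant under the vertical foliation. In particular this foliation is not uniquely ergodic.
\end{proposition}

\begin{proof}
Normalize the area to be $1$. We consider only $y$ so large that the hypothesis holds and $(\kappa-1)y>1$. Let $\Cyl(y)$ be the set of cylinders with $b\geq\rho a$ and $a\leq y\leq b/\kappa$. By (\ref{eq:disjoint}) its members are disjoint, so there are $\xi-1$ or $\xi$ of them.

Let $y_1<y_2<\cdots$ be the values of $y$ for which some member of $\Cyl(y)$ has $b=\kappa y$. They form a discrete unbounded set. For $y$ slightly greater than $y_n$, the set $\Cyl(y)$ is a proper subset of $\Cyl(y_n)$. So $\Cyl(y_n)$ has $\xi$ members, and exactly one of them, $C$, has $b=\kappa y_n$. The other $\xi-1$ belong to $\Cyl(y_{n+1})$, which has one new member $C'$. We mark the data of $C'$ with primes. The cores of $C$ and $C'$ cross, since there are no $\xi+1$ disjoint curves. As $b'>b$, (\ref{eq:disjoint}) gives $a'\geq b-1$. Therefore
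\begin{equation}\label{eq:growth}
y_{n+1}\geq a'\geq\kappa y_n-1,\qquad a'\geq\rho a-1.
\end{equation}
In particular $y_n$ grows at least geometrically. Label the members of $\Cyl(y_n)$ as $C_{n,1},\dots,C_{n,\xi}$, so that $C'$ inherits the index of $C$ and the others keep theirs.

Each member of $\Cyl(y_n)$ satisfies
\begin{equation}\label{eq:hv}
v\leq\sqrt A\,e^{y_n},\qquad h\leq e^{-\kappa y_n}.
\end{equation}
By Proposition~\ref{prop:area}(b), the area not covered by $\Cyl(y_n)$ is $O(e^{-(\kappa-1)y_n})$. The set $C'\setminus C$ is not covered by $\Cyl(y_n)$, and $C\setminus C'$ is not covered by $\Cyl(y_{n+1})$. Summing over the later steps, we see that $C_{n,j}$ converges in measure to a set $E_j$, with
\begin{equation}\label{eq:converge}
\area(C_{n,j}\,\triangle\,E_j)=O(e^{-(\kappa-1)y_n}).
\end{equation}
The sets $E_j$ partition $S$ up to a null set. For fixed $\lambda>0$, the points of $C_{n,j}$ from which a vertical segment of length $\lambda$ leaves $C_{n,j}$ have area at most $2\lambda h$, and this tends to $0$. The vertical flow on the orientation double cover preserves area, so each $E_j$ is invariant.

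It remains to show that no $E_j$ is null. We claim that at every replacement
\begin{equation}\label{eq:square}
A\leq K\sqrt{A'}.
\end{equation}
We may assume $A'\leq A$. Then $vh'=\sqrt{AA'}\,e^{a-b'}\leq A/2$. Proposition~\ref{prop:area}(a) gives $A\leq hv'+vh'$, so $v'\geq A/(2h)\geq v$. In both estimates we used $b-a>1$.

Cut $S$ along core geodesics of the $\xi-1$ common cylinders. Both $C$ and $C'$ lie in the one component $Y$ that is not a pair of pants, and their cores fill $Y$. So each boundary curve of $Y$ is homotopic to a closed path in the union of these two cores that runs over each arc at most twice. Its vertical length is thus at most $2(v+v')\leq4v'$. Apply Proposition~\ref{prop:area}(c) to $\Cyl(y_{n+1})$ and to the one or two pairs of pants in $Y$. Since $C$ misses the common cylinders, we get from (\ref{eq:hv}) that
$$A\leq A'+Kv'e^{-\kappa y_{n+1}}\leq A'+K\sqrt{A'}.$$
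This proves (\ref{eq:square}).

Since $b<\infty$ for every cylinder, infinitely many cylinders carry the index $j$. By (\ref{eq:square}), the $m$th of them has $\log(1/A)=O(2^m)$. By (\ref{eq:growth}), it has $a\geq c\rho^m$ for some $c>0$ and all large $m$. If $E_j$ were null, then (\ref{eq:converge}) and $y_n\geq a$ would give $\log(1/A)\geq(\kappa-1)c\rho^m-O(1)$. This contradicts $\rho>2$.
\end{proof}

Suppose that (ii$'$) fails. By (\ref{eq:depth}) there is $\sigma\in(1/3,1)$ such that, for all large $t$, the interval $[(1-\sigma)t,(1+\sigma)t]$ lies in $\xi-1$ lifetimes. Proposition~\ref{prop:obstruction} applies with $\kappa=\rho=(1+\sigma)/(1-\sigma)>2$ and contradicts unique ergodicity. Theorem~\ref{th:main} is proved.

\section{Proof of Theorem~\ref{th:systems}}
Consider a ray without closed vertical leaves. Call $(a+1,b-1)$ the \emph{inner interval} of a cylinder. By (\ref{eq:disjoint}), no point lies in more than $\xi$ inner intervals. List those that meet $[0,\infty)$ in order of left endpoint. Each meets at most $\xi-1$ earlier ones, so we can color them with $\xi$ colors in such a way that intervals of one color are disjoint. Let $Z_j$ be the complement in $[0,\infty)$ of the intervals of color $j$. It is closed, and it is unbounded because every $b$ is finite. For this system $\Lambda_k=\tau_k+O(1)$, so the ray follows it by (\ref{eq:depth}).

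Conversely, let a system be given. Put $s_m=2\xi m\log m$ and $B_m=[s_m,s_{m+1})$ for $m\geq m_0$. The length of $B_m$ is at least $2\xi\log m$ and is $O(\log s_m)$. In the block $B_m$ we move once each index $j$ for which $Z_j$ meets $B_m$, and we move no other index. This takes at most $\xi$ steps, which we place at distinct times $s_m+2l\log m$ with $0\leq l<\xi$. All double moves will have parameter $1/3$ or $1/2$. So if step $n$ is in $B_m$, then $t_n'\in B_m$ and $\epsilon_{n+1}\leq3/m^2$. Also $\epsilon_1\leq e^{-s_{m_0}}$. Thus (A1) holds, and (A2) holds if $m_0$ is large.

Let $Z_j'$ be the set of times at which $j$ is moved. It meets the same blocks as $Z_j$. For large $t$, a nearest point to $t$ in either set lies in $[s_{m_0},2t]$. Hence
$$\dist(t,Z_j')=\dist(t,Z_j)+O(\log t).$$
If we use only neutral single moves, then (A3) holds with constant $\pi_n$. Proposition~\ref{prop:ray} then gives a ray without closed vertical leaves that follows the system.

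Now suppose that the graph $\G$ of the system is connected. We fit an infinite succession of rounds of order $1$ into the blocks. Suppose that the next double move required is at $(j,k)$. If $j$ and $k$ are not adjacent, choose a shortcut that decreases their distance, and use it the next time its index is moved. Repeat this until they are adjacent. Then wait for a later block that meets $Z_j\cap Z_k$, and move $j$ and $k$ in that block by the double move. Let all other moves be neutral. Each wait is finite, so every required double move is made. By Proposition~\ref{prop:ue} the sequence is admissible and $F$ is uniquely ergodic, and Proposition~\ref{prop:ray} applies as before.

\section{Proof of Theorem~\ref{th:speeds}}
Put $r_0=(1+\alpha)/(1-\alpha)$ and $R_0=(1+\beta)/(1-\beta)$. The inequality that defines $\Omega_m$ is $r_0^m\leq R_0^{m-1}$.

Let $m$ be $\xi$ or $\xi-1$, and let $(\alpha,\beta)\in\Omega_m$. By Theorem~\ref{th:systems} and (\ref{eq:distance}), the pair is attained as claimed once we find a system for which $\Lambda_1(t)/t$ has lower limit $\alpha$ and upper limit $\beta$, with $Z_\xi=[0,\infty)$ if $m=\xi-1$. If $\beta=0$, take every $Z_j=[0,\infty)$. Otherwise define, for $n\geq1$,
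$$(r_n,\theta_n)=\begin{cases}(r_0,\ R_0/r_0)&\text{if }\beta<1,\\(\min(r_0,n),\ n+1)&\text{if }\beta=1,\end{cases}$$
and put $a_1=1$, $a_{n+1}=\theta_na_n$ and $b_n=r_na_{n+1}$. Then $\theta_n>1$ and $a_{n+1}\leq b_n\leq a_{n+m}$. For $1\leq j\leq m$ let $Z_j$ be the complement in $[0,\infty)$ of the disjoint intervals $(a_n,b_n)$ with $n\equiv j\pmod m$. The function $\Lambda_1(t)/t$ has local maxima at $(a_n+b_n)/2$ and local minima at $(b_n+a_{n+1})/2$, and is monotone in between. Its values at these points are
$$\frac{r_n\theta_n-1}{r_n\theta_n+1}\to\beta\qquad\text{and}\qquad\frac{r_n-1}{r_n+1}\to\alpha.$$
This proves both existence statements.

Now take a ray without closed vertical leaves. We may assume $\alpha>0$ and $\beta<1$, since all other pairs lie in every $\Omega_m$. Fix $1<r<r_0$ and $R>R_0$. By (\ref{eq:distance}) and (\ref{eq:depth}), every interval $[x,rx]$ with $x$ large lies in an inner interval. The same formulas at the midpoint of an inner interval show that, with finitely many exceptions among those meeting $[0,\infty)$, the ratio of its endpoints is at most $R$.

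Let $1\leq\kappa<r$ and let $y$ be large. For each $x\in[\kappa y/r,y]$, some inner interval contains $[x,rx]$ and hence $[y,\kappa y]$. Here $\log x$ ranges over an interval of length $\log(r/\kappa)$, while a single inner interval serves for a range of length at most $\log(R/r)$. So $[y,\kappa y]$ lies in the inner intervals of at least
\begin{equation}\label{eq:count}
\frac{\log(r/\kappa)}{\log(R/r)}
\end{equation}
cylinders, each of which has $b\geq ra$.

Take $\kappa=1$ and let $y$ be the right endpoint of an inner interval. Then $y$ lies in at most $\xi-1$ inner intervals, since points just to its left lie in at most $\xi$. Hence $\log r\leq(\xi-1)\log(R/r)$. Letting $r\to r_0$ and $R\to R_0$ gives $(\alpha,\beta)\in\Omega_\xi$.

Finally suppose that $\alpha>1/3$ and $(\alpha,\beta)\notin\Omega_{\xi-1}$. Then $r_0>2$ and $\log r_0>(\xi-2)\log(R_0/r_0)$. We can therefore choose $r>2$, $R$ and $\kappa>1$ so that (\ref{eq:count}) exceeds $\xi-2$. Proposition~\ref{prop:obstruction} applies with $\rho=r$, so the vertical foliation is not uniquely ergodic. This completes the proof.

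\begin{thebibliography}{BLMR}
\bibitem[BLMR]{BLMR} J. Brock, C. Leininger, B. Modami and K. Rafi, \emph{Limit sets of Teichm\"uller geodesics with minimal nonuniquely ergodic vertical foliation, II}, J. Reine Angew. Math. 758 (2020).
\bibitem[Ch]{Ch} Y. Cheung, \emph{Slowly divergent geodesics in moduli space}, Conform. Geom. Dyn. 8 (2004).
\bibitem[CE]{CE} Y. Cheung and A. Eskin, \emph{Slow divergence and unique ergodicity}, arXiv:0711.0240.
\bibitem[CM]{CM} Y. Cheung and H. Masur, \emph{A divergent Teichm\"uller geodesic with uniquely ergodic vertical foliation}, Israel J. Math. 152 (2006).
\bibitem[CRS]{CRS} Y.-E. Choi, K. Rafi and C. Series, \emph{Lines of minima and Teichm\"uller geodesics}, Geom. Funct. Anal. 18 (2008).
\bibitem[FM]{FM} B. Farb and H. Masur, \emph{Teichm\"uller geometry of moduli space, I: distance minimizing rays and the Deligne--Mumford compactification}, J. Differential Geom. 85 (2010).
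\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).
\bibitem[Ga]{Ga} D. Gabai, \emph{Almost filling laminations and the connectivity of ending lamination space}, Geom. Topol. 13 (2009).
\bibitem[Ha]{Ha} U. Hamenst\"adt, \emph{Periodic orbits in the thin part of strata}, arXiv:2312.11656.
\bibitem[HM]{HM} J. Hubbard and H. Masur, \emph{Quadratic differentials and foliations}, Acta Math. 142 (1979).
\bibitem[Iv]{Iv} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.
\bibitem[Kh]{Kh} A. Khintchine, \emph{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo 50 (1926).
\bibitem[LLR]{LLR} C. Leininger, A. Lenzhen and K. Rafi, \emph{Limit sets of Teichm\"uller geodesics with minimal non-uniquely ergodic vertical foliation}, J. Reine Angew. Math. 737 (2018).
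\bibitem[MM]{MM} A. Marnat and N. Moshchevitin, \emph{An optimal bound for the ratio between ordinary and uniform exponents of Diophantine approximation}, Mathematika 66 (2020).
\bibitem[Ma]{Ma} H. Masur, \emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. 66 (1992).
\bibitem[MS]{MS} H. Masur and J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991).
\bibitem[Mi1]{Mi1} Y. Minsky, \emph{Harmonic maps, length, and energy in Teichm\"uller space}, J. Differential Geom. 35 (1992).
\bibitem[Mi2]{Mi2} Y. Minsky, \emph{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. 83 (1996).
\bibitem[PH]{PH} R. Penner and J. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. 125, Princeton Univ. Press, 1992.
\bibitem[Ra]{Ra} K. Rafi, \emph{A characterization of short curves of a Teichm\"uller geodesic}, Geom. Topol. 9 (2005).
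\bibitem[Ro]{Ro} D. Roy, \emph{On Schmidt and Summerer parametric geometry of numbers}, Ann. of Math. 182 (2015).
\bibitem[Tr]{Tr} R. Trevi\~no, \emph{On the ergodicity of flat surfaces of finite area}, Geom. Funct. Anal. 24 (2014).
\bibitem[Vo]{Vo} Ya. Vorobets, \emph{Periodic geodesics on translation surfaces}, arXiv:math/0307249.
\bibitem[We]{We} Y. Wei, \emph{Nonergodic directions and arbitrarily slow divergence for typical surfaces in $\mathcal H_1(1,1)$}, arXiv:2612.03787.
\bibitem[Wo]{Wo} S. Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. 109 (1979).
\end{thebibliography}

\end{document}
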